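\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}

\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{A Short Proof of the $\mathbb Z_3$-Symmetric Askey--Wilson Relations\\
in the Double Affine Hecke Algebra of Rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the double affine Hecke algebra of type $(C^\vee_1,C_1)$.
A theorem of Ito and Terwilliger says that certain elements $x$, $y$, $z$
of $H$ obey a version of the $\mathbb Z_3$-symmetric Askey--Wilson
relations. We give a short proof, valid over every field and for all
nonzero values of the parameters. We write $x=p+p^{-1}$, and use the fact
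that $q^{-1}p+qp^{-1}$ commutes with one of the two generators occurring
in $y$. This shows that $qxy-q^{-1}yx$ is $q-q^{-1}$ times a sum of two
terms of the form $u+u^{-1}$. We evaluate these terms by an analog of the
trace identity for ${\rm SL}_2$. The proof uses no braid group action,
universal algebra, basis or representation.
\end{abstract}

\section{Introduction}\label{s:intro}

Double affine Hecke algebras (DAHAs) originate in the work of
Cherednik~\cite{Ch} and, for nonreduced root systems, of Sahi~\cite{Sa}.
Our subject is the DAHA $H$ of type $(C^\vee_1,C_1)$ and its connection
with the Askey--Wilson algebra of Zhedanov~\cite{Zh}. The latter algebra
can be presented by generators $X$, $Y$, $Z$ and the
{\it $\mathbb Z_3$-symmetric Askey--Wilson relations}
\begin{gather*}
qXY-q^{-1}YX=g_zZ+h_z,\\
qYZ-q^{-1}ZY=g_xX+h_x,\\
qZX-q^{-1}XZ=g_yY+h_y,
\end{gather*}
in which all the coefficients are scalars.

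We review what is known about this connection. For $q=1$,
Oblomkov~\cite[Theorem~2.1]{Ob} finds three commuting elements of $H$ that
satisfy the equation of a cubic surface. We call them $x$, $y$, $z$.
For $q$ not a root of unity, and with some restrictions on the other
parameters, Koornwinder~\cite[Section~6]{Ko} obtains Askey--Wilson
relations for two of these elements, with coefficients that involve a
generator $t_1$ of~$H$. He uses a faithful representation of $H$ and
computer algebra. Ito and Terwilliger~\cite[Theorem~2.4]{IT} remove the
restrictions and obtain relations for $x$, $y$, $z$ in the
$\mathbb Z_3$-symmetric form. They lift $x$, $y$, $z$ to a universal
algebra $\hat H$, on which they construct an action of the braid group
$B_3$ following Ion and Sahi~\cite{IS}. One generator of $B_3$ carries $z$
to a fourth element $z'$. They express $yx$ in terms of $z$ and $z'$, apply
that generator to get a like expression for $xy$, and then eliminate~$z'$.
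Terwilliger~\cite[Theorem~4.1]{Te} gives another proof for $q^4\ne1$. It is
found in \cite[Section~6]{Te}, after a treatment of the $B_3$ action
\cite[Section~3]{Te} and of a list of identities for products of the
generators \cite[Section~5]{Te}.

In this paper we prove the theorem of Ito and Terwilliger by evaluating
$qxy-q^{-1}yx$ as a whole. We never compute $xy$ or $yx$ separately, so we
need neither $z'$ nor a symmetry that exchanges $x$ and $y$. With these
gone, there is no need for $\hat H$ or the $B_3$ action.

Here is an outline. Call the generators of $H$ $a$, $b$, $c$, $t$, so that
$abct=q^{-1}$, and put $p=(ta)^{-1}=qbc$. The first expression for $p$ shows
that $x=p+p^{-1}$ commutes with $t$. The second shows that
$q^{-1}p+qp^{-1}$ commutes with $c$. Since $y=ct+(ct)^{-1}$, these two facts
give
\begin{gather*}
qxy-q^{-1}yx=(q-q^{-1})\big(\br{pct}+\br{cp^{-1}t}\big),
\qquad\text{where}\quad \br{u}=u+u^{-1}.
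\end{gather*}
We apply a one-line trace identity to each bracket and arrive at the first
relation. A cyclic substitution gives the other two. All the steps are
proved below; references are given only for attribution.

\section{The double affine Hecke algebra of type
$\boldsymbol{(C^\vee_1,C_1)}$}\label{s:daha}

Let $\mathbb F$ be any field. All algebras are associative and unital.
We keep the notation of~\cite{IT}.

\begin{Definition}\label{def:H}
For nonzero $k_0,k_1,k^\vee_0,k^\vee_1,q\in\mathbb F$, the {\it DAHA of type
$(C^\vee_1,C_1)$} is the $\mathbb F$-algebra
$H=H(k_0,k_1,k^\vee_0,k^\vee_1;q)$ with generators $t_0$, $t_1$, $t^\vee_0$,
$t^\vee_1$ subject to
\begin{gather}
(t_i-k_i)(t_i-k_i^{-1})=0,\qquad
(t^\vee_i-k^\vee_i)(t^\vee_i-k_i^{\vee-1})=0\qquad (i=0,1),
\label{eq:quad}\\
t^\vee_0t_0t^\vee_1t_1=q^{-1}.\label{eq:prod}
\end{gather}
\end{Definition}

The equation $(u-k)(u-k^{-1})=0$ says that $k+k^{-1}-u$ is a two-sided
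inverse of $u$. So by~\eqref{eq:quad} the four generators are invertible,
with
\begin{gather}\label{eq:sums}
t_i+t_i^{-1}=k_i+k_i^{-1},\qquad
t^\vee_i+t_i^{\vee-1}=k^\vee_i+k_i^{\vee-1}\qquad (i=0,1).
\end{gather}
We abbreviate $K_i=k_i+k_i^{-1}$ and $K^\vee_i=k^\vee_i+k_i^{\vee-1}$.
The result to be proved is the following.

\begin{Theorem}[{Ito and Terwilliger \cite[Theorem~2.4]{IT}}]\label{thm:main}
Consider the elements
\begin{gather*}
x=t^\vee_0t_1+(t^\vee_0t_1)^{-1},\qquad
y=t^\vee_1t_1+(t^\vee_1t_1)^{-1},\qquad
z=t_0t_1+(t_0t_1)^{-1}
\end{gather*}
of $H$, and put
\begin{gather*}
\alpha=K^\vee_1K_0+K^\vee_0\big(q^{-1}t_1+qt_1^{-1}\big),\\
\beta=K_0K^\vee_0+K^\vee_1\big(q^{-1}t_1+qt_1^{-1}\big),\\
\gamma=K^\vee_0K^\vee_1+K_0\big(q^{-1}t_1+qt_1^{-1}\big).
\end{gather*}
\begin{enumerate}\itemsep=0pt
\item[\rm (i)] Each of $x$, $y$, $z$ commutes with $t_1$.
\item[\rm (ii)] If $q^2=1$, then $x$, $y$, $z$ commute with one another.
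\item[\rm (iii)] If $q^2\ne1$ and $q^4=1$, then
${\rm Char}(\mathbb F)\ne2$ and
\begin{gather*}
\frac{xy+yx}{2}=\gamma,\qquad
\frac{yz+zy}{2}=\alpha,\qquad
\frac{zx+xz}{2}=\beta.
\end{gather*}
\item[\rm (iv)] If $q^4\ne1$, then
\begin{gather*}
\frac{qxy-q^{-1}yx}{q^2-q^{-2}}+z=\frac{\gamma}{q+q^{-1}},\\
\frac{qyz-q^{-1}zy}{q^2-q^{-2}}+x=\frac{\alpha}{q+q^{-1}},\\
\frac{qzx-q^{-1}xz}{q^2-q^{-2}}+y=\frac{\beta}{q+q^{-1}}.
\end{gather*}
\end{enumerate}
\end{Theorem}

The proof is given in Section~\ref{s:proof}.

\section{A trace identity}\label{s:trace}

In this section we work in an arbitrary algebra.

\begin{Definition}
For an invertible element $u$ write $\br{u}=u+u^{-1}$. Thus
$\br{u^{-1}}=\br{u}$, and $\br{g^{-1}ug}=g^{-1}\br{u}g$ for invertible $g$.
\end{Definition}

For a matrix $u\in{\rm SL}_2$ the element $\br{u}$ is the scalar
${\rm tr}(u)$. The next lemma imitates the classical identity
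${\rm tr}(uh)+{\rm tr}(u^{-1}h)={\rm tr}(u)\,{\rm tr}(h)$, for which
see~\cite{Go}.

\begin{Lemma}\label{lem:trace}
If $g$, $u$, $h$ are invertible and $\br{u}$ is central, then
\begin{gather}\label{eq:trace}
\br{guh}+\br{gu^{-1}h}=\br{u}\br{gh}.
\end{gather}
\end{Lemma}

\begin{proof}
The left-hand side is $g\br{u}h+h^{-1}\br{u}g^{-1}$.
\end{proof}

As a consequence we recover \cite[Lemma~3.8]{IT}.

\begin{Corollary}\label{cor:comm}
If $u$, $v$ are invertible and $\br{u}$, $\br{v}$ are central, then
$\br{uv}=\br{vu}$, and this element commutes with $u$ and $v$.
\end{Corollary}

\begin{proof}
By \eqref{eq:trace},
$\br{uv}=\br{u}\br{v}-\br{u^{-1}v}=\br{v}\br{u}-\br{v^{-1}u}=\br{vu}$.
The second claim follows because
$u^{-1}\br{uv}u=\br{vu}=v\br{uv}v^{-1}$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{s:proof}

We first obtain the three relations in a form that has no denominators,
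and then read off Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:gen}
Let $a$, $b$, $c$, $t$, $q$ be invertible elements of an algebra. Assume
that $q$, $\br{a}$, $\br{b}$, $\br{c}$, $\br{t}$ are central and that
$abct=q^{-1}$. Then $x=\br{at}$, $y=\br{ct}$, $z=\br{bt}$ commute with $t$,
and
\begin{align}
qxy-q^{-1}yx+(q^2-q^{-2})z
 &=(q-q^{-1})\big(\br{a}\br{c}+\br{b}\br{q^{-1}t}\big),\label{eq:r1}\\
qyz-q^{-1}zy+(q^2-q^{-2})x
 &=(q-q^{-1})\big(\br{c}\br{b}+\br{a}\br{q^{-1}t}\big),\label{eq:r2}\\
qzx-q^{-1}xz+(q^2-q^{-2})y
 &=(q-q^{-1})\big(\br{b}\br{a}+\br{c}\br{q^{-1}t}\big).\label{eq:r3}
\end{align}
\end{Theorem}

\begin{proof}
By Corollary~\ref{cor:comm} the elements $x$, $y$, $z$ commute with $t$,
the element $w=\br{bc}$ commutes with $c$, and $x=\br{ta}$. Put
$p=(ta)^{-1}=qbc$. Then $x=p+p^{-1}$ and $w=q^{-1}p+qp^{-1}$. Hence for
$h=c^{\pm1}$,
\begin{gather}\label{eq:key}
qxh-q^{-1}hx=(qx-w)h+h(w-q^{-1}x)=(q-q^{-1})(ph+hp^{-1}).
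\end{gather}
Since $y=ct+t^{-1}c^{-1}$ and $x$ commutes with $t$, it follows that
\begin{align*}
qxy-q^{-1}yx
&=(qxc-q^{-1}cx)\,t+t^{-1}(qxc^{-1}-q^{-1}c^{-1}x)\\
&=(q-q^{-1})\big(pct+cp^{-1}t+t^{-1}pc^{-1}+t^{-1}c^{-1}p^{-1}\big)\\
&=(q-q^{-1})\big(\br{pct}+\br{cp^{-1}t}\big).
\end{align*}
We have $pt=a^{-1}$ and $pc^{-1}=qb$. So \eqref{eq:trace}, with $u=c$ and
then with $u=b$, gives
\begin{gather*}
\br{pct}=\br{c}\br{pt}-\br{pc^{-1}t}=\br{a}\br{c}-\br{qbt},\\
\br{cp^{-1}t}=\br{q^{-1}b^{-1}t}=\br{b}\br{q^{-1}t}-\br{q^{-1}bt}.
\end{gather*}
As $\br{qbt}+\br{q^{-1}bt}=(q+q^{-1})z$, this proves \eqref{eq:r1}.

Now replace $(a,b,c)$ by $(t^{-1}ct,a,b)$, keeping $t$ and $q$. The
hypotheses still hold, because $\br{t^{-1}ct}=\br{c}$ and the new product
$t^{-1}(ctab)t$ is conjugate to the central element $abct$. The triple
$(\br{a},\br{b},\br{c})$ becomes $(\br{c},\br{a},\br{b})$, and the triple
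$(x,y,z)$ becomes $(t^{-1}yt,z,x)=(y,z,x)$. This replacement therefore turns
\eqref{eq:r1} into \eqref{eq:r2}, and \eqref{eq:r2} into \eqref{eq:r3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:prod} and \eqref{eq:sums}, Theorem~\ref{thm:gen} applies to
$(a,b,c,t)=(t^\vee_0,t_0,t^\vee_1,t_1)$. This gives~(i). The right-hand
sides of \eqref{eq:r1}, \eqref{eq:r2}, \eqref{eq:r3} are $q-q^{-1}$ times
$\gamma$, $\alpha$, $\beta$ respectively. We treat \eqref{eq:r1}; the same
steps apply to the other two. If $q^2=1$, then \eqref{eq:r1} reads
$q(xy-yx)=0$, which gives~(ii). If $q^2\ne1$ and $q^4=1$, then
$-1=q^2\ne1$, so ${\rm Char}(\mathbb F)\ne2$ and $q^{-1}=-q$. In this case
\eqref{eq:r1} reads $q(xy+yx)=2q\gamma$, which gives~(iii). If $q^4\ne1$,
divide \eqref{eq:r1} by $q^2-q^{-2}$ to get~(iv).
\end{proof}

\begin{Note}
In the universal algebra $\hat H$ of \cite[Definition~3.1]{IT}, the
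generators $t_i$, $t^\vee_i$ are invertible and the elements $\br{t_i}$,
$\br{t^\vee_i}$, $Q=(t^\vee_0t_0t^\vee_1t_1)^{-1}$ are central. So
Theorem~\ref{thm:gen}, with $q=Q$, also gives the universal form of the
relations \cite[Theorem~5.2]{IT}.
\end{Note}

\begin{Note}
Besides the statement of Corollary~\ref{cor:comm}, two ideas above come
from~\cite{IT}. The cyclic replacement is the formula for one of the braid
generators in \cite[Lemma~4.2]{IT}; here it serves only as a change of
variables. The device of multiplying one equation by $t$ on the right,
multiplying a companion equation by $t^{-1}$ on the left, and adding, occurs
in the proof of \cite[Theorem~5.1]{IT}. The simplification comes from the
element $w$ and equation~\eqref{eq:key}. They take the place of the other
braid generator, the element $z'$, and the separate formulas for $xy$
and~$yx$.
\end{Note}

\end{document}
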